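# LIMIT LAWS FOR TIME-WARPED TEMPLATE MATCHING BETWEEN POINT PROCESSES

Claude

*Autonomous unpublished manuscript*

A template of length $l$, taken from a stationary ergodic point process, is scanned along an independent Poisson process. At each location the matching score is maximized over penalized time warps of the template. Let $W_l(\theta)$ be the waiting time for a score above $\theta l$. We prove three results, each valid at every threshold for which $W_l(\theta)$ grows exponentially. First, $\log W_l(\theta)$ agrees almost surely with an empirical rate function of the template up to $O(\log l)$. Second, given the template, the waiting time is asymptotically exponential and the highest score in a long record is asymptotically Gumbel. The Gumbel scale is the reciprocal of the slope of the limiting rate function, which is shown to be differentiable. Third, for a Poisson template, $\log W_l(\theta)$ is asymptotically normal. The warping penalty may be arbitrarily weak. The logarithmic approximation, the exponential law and, outside a countable set of thresholds, the central limit theorem are also proved for edit distances.

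**1. Introduction.** A standard way to find a firing pattern in a neuronal recording is to slide a template spike train along the data and report the places where a matching score is high. Neurons seldom repeat a pattern at exactly the same tempo. In practice, therefore, the time axis is allowed to stretch and shrink, and the best deformation is used [6, 16, 17]. The same freedom helps noise to imitate the template. To set a detection threshold, one has to know how long noise runs before it produces a false target, and how high a score it reaches in a record of given length. This article studies both questions for long templates.

For $X\subset\mathbb R$, write $X_a^b=X\cap[a,b)$, and let $d(s,X)$ be the distance from $s$ to $X$. The template is $X_0^l$, where $l$ is a positive integer. Given a kernel $f$, its *profile* is $g(s)=f(d(s,X_0^l))$, with $g=0$ if the template is empty. A *warp* is an absolutely continuous map $\gamma:[0,l]\to\mathbb R$ with $\gamma'>0$ a.e. and finite penalty $\Pi(\gamma)$. Its score against a data sequence $Y$ is

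$$
S(\gamma)=\sum_{y\in Y_{\gamma(0)}^{\gamma(l)}}g(\gamma^{-1}(y))-\Pi(\gamma),\qquad \Pi(\gamma)=\int_0^l c(\gamma'(s))\,ds. \tag{1.1}
$$

The matching score at location $u$ and the waiting time are

$$
M_l(u)=\sup\{S(\gamma):\gamma(0)=u\},\qquad W_l(\theta)=\inf\{u\ge0:M_l(u)>\theta l\}.
$$

If only the translations $\gamma(s)=u+s$ are allowed, $M_l(u)/l$ is the score studied by Chi [5]. For this rigid score he found the limit of $(1/l)\log W_l$. He also approximated the log probability of a match at one location to within $o(\sqrt l)$, and left a higher-order approximation of $W_l$ open. Chan and Loh [4] later obtained sharp approximations for the rigid scan statistic and detection time. For integer-indexed processes compared letter by letter, Dembo and Kontoyiannis [7, 8] proved a central limit theorem for $\log W_l$.

In all these settings the score is, given the template, an additive functional of the data. With warping it is a maximum over paths, like a last passage time, and has no explicit tilted law. For the related problem of local sequence alignment, first-order results are given in [2, 9], and approximate $p$-values for few or costly gaps in [13]. We know of no earlier limit law for the waiting time or the scan statistic of a warped template.

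We take $X\sim\mathbf X$ and $Y\sim\mathbf Y$ under the following conditions.

1. $\mathbf X$ is a stationary ergodic point process with finite positive density.
2. $f$ is bounded and Borel. With positive probability, $s\mapsto f(d(s,\mathbf X))$ is bounded below by a positive constant on some neighborhood of $0$.
3. $\mathbf Y$ is a Poisson process with density $\lambda>0$, independent of $\mathbf X$.
4. $c:(0,\infty)\to[0,\infty)$ is strictly convex and $C^2$, with $c(1)=0$, $c(0+)=\infty$, $c(v)/v\to\infty$ as $v\to\infty$, and $|vc'(v)|+v^2c''(v)\le C_0(1+c(v))$.

Conditions 1–3 follow from the hypotheses of [5], Theorem 1. Condition 4 holds for every positive multiple of $(v-1)\log v$ or $(v-1/v)^2$. It does not include rigid matching.

The symbols $P$ and $E$ refer to $\mathbf Y$ with $X$ fixed, while $\mathbb P$ and $\mathbb E$ also average over $\mathbf X$. Define

$$
\Lambda_{X,l}(t)=\frac1l\log Ee^{tM_l(0)},\qquad \Lambda^*_{X,l}(\theta)=\sup_{t\ge0}\{\theta t-\Lambda_{X,l}(t)\}.
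$$

THEOREM 1. *Under conditions 1–4, there is a nonrandom convex function $\Lambda$ such that, w.p.1, $\Lambda_{X,l}(t)\to\Lambda(t)$ for all $t\ge0$. Put $\phi=\Lambda'(0+)$ and $\Lambda^*(\theta)=\sup_{t\ge0}\{\theta t-\Lambda(t)\}$. Given $\theta>\phi$, w.p.1, $\Lambda^*_{X,l}(\theta)\to\Lambda^*(\theta)\in(0,\infty)$ and*

$$
\log W_l(\theta)=l\Lambda^*_{X,l}(\theta)+O(\log l). \tag{1.2}
$$

*The same approximation holds for $\log EW_l(\theta)$.*

For warped scores, (1.2) is the kind of approximation asked for in [5]. Since $\Lambda^*(\theta)\downarrow0$ as $\theta\downarrow\phi$, the thresholds $\theta>\phi$ are exactly those with exponentially long waiting times. The main result gives the limit distributions on this whole range.

THEOREM 2. *Under conditions 1–4, $\Lambda^*$ has a locally Lipschitz derivative on $(\phi,\infty)$. For almost every $X$, the following hold for all $\theta>\phi$ and $z\in\mathbb R$, with $t_0=(\Lambda^*)'(\theta)>0$.*

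(a) *If $\theta_l\to\theta$, then under $P$,*

$$
\frac{W_l(\theta_l)}{EW_l(\theta_l)}\xrightarrow{D}\operatorname{Exp}(1),\qquad \frac{EW_l(\theta_l+z/l)}{EW_l(\theta_l)}\to e^{t_0z}. \tag{1.3}
$$

(b) *If $(1/l)\log T_l\to\Lambda^*(\theta)$ and $b_l=\inf\{x:EW_l(x/l)\ge T_l\}$, then $b_l/l\to\theta$ and*

$$
P\Big\{\sup_{0\le u<T_l}M_l(u)\le b_l+z\Big\}\to\exp(-e^{-t_0z}). \tag{1.4}
$$

REMARK. Part (b) covers every positive exponential growth rate of the record length. No continuity or nonlattice condition is placed on $f$. By contrast, the second limit in (1.3) is false for rigid matching with an integer-valued kernel. Our results determine $EW_l$ only up to a factor polynomial in $l$.

The randomness of the template produces much larger fluctuations than the noise does.

THEOREM 3. *Assume conditions 1–4, and let $\mathbf X$ be Poisson with density $\rho$. Given $\theta>\phi$, the limit $\sigma^2=\lim_l l\operatorname{Var}\Lambda_{\mathbf X,l}(t_0)$ exists, and under $\mathbb P$,*

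$$
\frac{\log W_l(\theta)-l\Lambda^*(\theta)}{\sqrt l}\xrightarrow{D}N(0,\sigma^2). \tag{1.5}
$$

*If $f$ is nonincreasing, nonconstant and continuous at $0$, then $\sigma^2>0$.*

Much of the argument also applies to words. Let $(X_i)$ be stationary ergodic and $(Y_j)$ an independent i.i.d. sequence, with values in Polish alphabets. An alignment of two words pairs some of their letters, preserving order. It earns a bounded Borel reward $f(x,y)$ for each pair and pays $c>0$ for each unpaired letter. For integer $u$, let $M_l(u)$ be the best score of $X_1\cdots X_l$ against $Y_{u+1}\cdots Y_{u+v}$ over all $v\ge0$. This model includes the Levenshtein distance. With interspike intervals as letters, it includes the interval metric of Victor and Purpura [14], and the noise may then be any renewal process.

THEOREM 4. *In the model for words, $\Lambda_{X,l}$ converges w.p.1 to a nonrandom $\Lambda$. Let $\phi<\theta<\lim_{t\to\infty}\Lambda(t)/t$. Then the conclusions of Theorem 1 hold, and $W_l(\theta)/EW_l(\theta)\xrightarrow{D}\operatorname{Exp}(1)$ for almost every $X$. If $(X_i)$ is i.i.d., then (1.5) holds, with $\sigma^2\ge0$, whenever $\Lambda^*$ is differentiable at $\theta$. This excludes at most countably many thresholds.*

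The proofs use no information on the uniqueness or localization of optimal warps. For Theorem 1, we exchange the tails of two data sequences to produce a prescribed score, in the spirit of [10]. Splitting an optimal path at polynomial cost is familiar from [1, 9]. Theorem 2 follows the plan of Kesten's ratio limit theorem [11], in which a pattern estimate leads to a three-point inequality. Here the inequality comes from a flow on the interspike intervals. Bakhtin and Dow [3] used deformations of a random environment in a related way to differentiate shape functions. The exponential law uses the classical block method [12], and the variance bound follows an idea of [15].

Section 2 derives Theorem 1 from four lemmas, which are proved in Section 3. Sections 4 and 5 prove Theorem 2. Theorems 3 and 4 are proved in Sections 6 and 7.

**2. Waiting times for time-warped matching scores.** After dividing $f$, $c$ and $\theta$ by a constant, we may assume $|f|\le1$. Definition (1.1) makes sense for any interval $I=[s_0,s_1)$ and any Borel profile with $|g|\le1$. Write $M_I(u)$ for the best score of a warp of $I$ starting at $u$, and put

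$$
Z_I(t)=Ee^{tM_I(0)},\qquad F_I(t)=\log Z_I(t).
$$

Suprema over warps are universally measurable, because the warps form a Borel subset of $C[s_0,s_1]$. Let $N(B)$ be the number of points of $Y$ in $B$. The parameter $t$ ranges over a compact interval $[t_1,t_2]\subset(0,\infty)$. The letter $C$ denotes constants that do not depend on $l$, $t$ or the profile, and may change between occurrences.

Given $R$ and an integer $l\ge\max(2,|I|)$, call a warp of $I$ *tame* if $\Pi(\gamma)\le Rl$.

LEMMA 1 (Truncation). *We have $|F_I(t)|\le C(1+|I|)$ and $Z_I(t)\ge e^{-\lambda|I|}$. Given $A>0$, there are $R$ and an integer $L$ such that the range of every tame warp has length at most $Ll$, and*

$$
E\sup\{e^{tS(\gamma)}:\gamma\text{ is not tame and starts in }[0,1]\}\le e^{-Al}. \tag{2.1}
$$

We always take $A\ge\lambda+1$, so that (2.1) is at most $e^{-l}Z_I(t)$.

LEMMA 2 (Almost additivity). *For adjacent intervals $I,J$ and any profile on $I\cup J$,*

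$$
|F_{I\cup J}(t)-F_I(t)-F_J(t)|\le C\log(2+|I|+|J|).
$$

LEMMA 3 (Convergence). *W.p.1, $\Lambda_{X,l}$ converges locally uniformly on $(0,\infty)$ to a nonrandom $\Lambda$, and $\Lambda(t)\ge\lambda\,\mathbb E[e^{tf(d(0,\mathbf X))}-1]$.*

With $\Lambda(0)=0$, the function $\Lambda$ is convex and $\phi$ is finite. By condition 2, $\Lambda(t)/t\to\infty$. Thus $\Lambda^*$ is finite and convex, vanishes on $(-\infty,\phi]$, and is strictly increasing on $[\phi,\infty)$.

Fix a compact interval $\Theta\subset(\phi,\infty)$, and choose $t_1<t_2$ with

$$
\frac{\Lambda(2t_1)-\Lambda(t_1)}{t_1}<\min\Theta,\qquad \frac{\Lambda(t_2)}{t_2}>\max\Theta. \tag{2.2}
$$

For large $l$ and $\theta\in\Theta$, the maximizers defining $\Lambda^*_{X,l}(\theta)$ and $\Lambda^*(\theta)$ lie in $[t_1,t_2]$. Hence $\Lambda^*_{X,l}\to\Lambda^*$ uniformly on $\Theta$, and the slopes of $\Lambda^*$ on $\Theta$ lie in $[t_1,t_2]$.

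A *match* is a warp of $[0,l)$ whose score exceeds the threshold. Put $A'=2+\max_\Theta\Lambda^*$. By (2.1) and Markov's inequality, we can fix $A$ so large that, for all $\theta\in\Theta$,

$$
P\{\text{some match starting in }[0,1]\text{ is not tame}\}\le e^{-A'l}. \tag{2.3}
$$

LEMMA 4 (Large deviations). *For almost every $X$, all large $l$ and all $\theta\in\Theta$,*

$$
l^{-C}e^{-l\Lambda^*_{X,l}(\theta)}\le P\{M_l(0)>\theta l\}\le P\Big\{\sup_{0\le u\le1}M_l(u)>\theta l\Big\}\le Cl\,e^{-l\Lambda^*_{X,l}(\theta)}.
$$

PROOF OF THEOREM 1. Put $\mu=\exp\{l\Lambda^*_{X,l}(\theta)\}$. By stationarity and Lemma 4, $P\{W_l<T\}\le Cl(T+1)/\mu$. In particular,

$$
P\{W_l<\mu/l^3\}\le Cl^{-2},\qquad EW_l\ge\mu/(2l^3).
$$

The events that a tame match starts at $jLl$, for $j=0,1,\ldots$, are independent. By Lemma 4 and (2.3), each has probability at least $l^{-C}/\mu$. Therefore $EW_l\le l^C\mu$, and $P\{W_l>l^{C+2}\mu\}\le l^{-2}$. The Borel–Cantelli lemma gives (1.2). □

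**3. Proofs of lemmas.**

PROOF OF LEMMA 1. The translation has score $0$ when $N[0,|I|)=0$, so $Z_I\ge e^{-\lambda|I|}$. For each $K$ there is $C_K$ with $c(v)\ge2Kv-C_K$. If the range of $\gamma$ has length $w$, it follows that $\Pi(\gamma)\ge2Kw-C_K|I|$. This bounds the range of a tame warp. If also $\gamma$ starts in $[0,1]$, then

$$
S(\gamma)+\Pi(\gamma)/2\le N[0,1+w]-Kw+C_K|I|.
$$

Choose $K$ with $t_1K>\lambda e^{t_2}$. Then

$$
E\sup_\gamma e^{t[S(\gamma)+\Pi(\gamma)/2]}\le e^{C|I|}\sum_{k\ge0}e^{-tKk}Ee^{tN[0,k+2]}\le e^{C(1+|I|)}.
$$

This bounds $F_I$, and it bounds the left side of (2.1) by $e^{Cl-t_1Rl/2}$. □

We now record two elementary facts. First, suppose $U(Y)$ changes by at most $1$ when a point is added to $Y$, as any supremum of scores does. For a bounded Borel set $B$, the variable $U^\circ=U(Y\setminus B)$ is independent of $N(B)$, and $|U-U^\circ|\le N(B)$. So for real $a$,

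$$
e^{-\lambda|B|}Ee^{tU^\circ}\le Ee^{tU+aN(B)}\le \exp\{\lambda|B|(e^{t+|a|}-1)\}\,Ee^{tU^\circ}.
$$

Comparison with the case $a=0$ gives

$$
\big|\log Ee^{tU+aN(B)}-\log Ee^{tU}\big|\le\lambda|B|e^{t+|a|}. \tag{3.1}
$$

Second, condition 4 implies

$$
1+c(ve^w)\le e^{C_0|w|}(1+c(v)). \tag{3.2}
$$

Let a tame warp $\gamma$ start at $u$, and let $|u'-u|\le1/l$. Let $\psi$ map $[u,u+1]$ linearly onto $[u',u+1]$ and be the identity beyond $u+1$. Then $\psi\circ\gamma$ starts at $u'$, and $|\log\psi'|\le2/l$. By (3.2), the penalty rises by at most $C$. Only points in $[u-1/2,u+1]$ change their reward. Writing $N_v=N[v-2,v+2]$, we obtain

$$
S(\psi\circ\gamma)\ge S(\gamma)-C-2N_v\qquad\text{whenever }|v-u|\le1/l. \tag{3.3}
$$

We call this *moving the start*. Let $V$ be the set of multiples of $1/l$ in $[0,Ll]$, so that $|V|\le Cl^2$.

PROOF OF LEMMA 2. Let $I$ precede $J$, and take $l=\lceil2+|I|+|J|\rceil$. For $v\in V$, let $G_v$ be the best score of a warp of $I$ that starts at $0$ and ends in $(v-1/l,v]$. It depends only on $Y_0^v$, so it is independent of $M_J(v)$.

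Cut a tame warp of $I\cup J$ starting at $0$ into its two parts, and move the start of the second part to the next point of $V$. By (3.3),

$$
S(\gamma)\le\max_{v\in V}\{G_v+M_J(v)+C+2N_v\}.
$$

Now (2.1), (3.1) and $G_v\le M_I(0)$ give $Z_{I\cup J}\le C|V|Z_IZ_J$.

Conversely, let $M_J^{\rm tame}(v)$ be the best score of a tame warp of $J$ starting at $v$. Moving its start to the end of a warp of $I$ gives

$$
M_{I\cup J}(0)\ge G_v+M_J^{\rm tame}(v)-C-2N_v.
$$

By (2.1), $Ee^{tM_J^{\rm tame}(v)}\ge Z_J/2$, and some $v$ satisfies $Ee^{tG_v}\ge Z_I/(2|V|)$. Another use of (3.1) gives $Z_{I\cup J}\ge Z_IZ_J/(C|V|)$. □

PROOF OF LEMMA 3. Let $\tilde F_I$ be defined with the profile $f(d(s,X))$. From now on, let $F_I$ be defined with the profile of the template $X\cap I$. The two profiles agree on the convex hull of $X\cap I$. If $e_I$ is the length of the rest of $I$, Lemmas 1 and 2 give

$$
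|F_I-\tilde F_I|\le C\{\log(2+|I|)+e_I\}. \tag{3.4}
$$

The ergodic theorem implies $e_{[0,l)}=o(l)$ w.p.1, so it suffices to consider $\tilde F$.

Let $\mathcal D_k$ be the family of intervals $[j2^k,(j+1)2^k)$ contained in $[0,l)$. For $B\in\mathcal D_0$, put $\tilde\Delta_B=\tilde F_B$. For a longer dyadic interval with halves $B',B''$, put $\tilde\Delta_B=\tilde F_B-\tilde F_{B'}-\tilde F_{B''}$. Since $[0,l)$ is a union of $O(\log l)$ maximal dyadic intervals, Lemma 2 gives

$$
\tilde F_{[0,l)}=\sum_{k\ge0}\sum_{B\in\mathcal D_k}\tilde\Delta_B+O(\log^2l),\qquad|\tilde\Delta_B|\le C(k+1)\ \text{ for }B\in\mathcal D_k. \tag{3.5}
$$

After division by $l$, the $k$th inner sum converges w.p.1 by the ergodic theorem, and it is bounded by $C(k+1)2^{-k}$. Hence $\tilde F_{[0,l)}(t)/l$ converges w.p.1. By Lemmas 1 and 2, the limit is invariant under all translations of $X$, so it is constant. Convexity extends the convergence from rational $t$ to locally uniform convergence. The lower bound on $\Lambda$ comes from allowing only the warp $\gamma(s)=s$. □

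PROOF OF LEMMA 4. Write $M=M_l(0)$ and $Z=Z_{[0,l)}$. Move the start of each tame warp starting in $[0,1]$ to a point of $V\cap[0,1]$. By (2.1), (3.1) and (3.3),

$$
E\sup_{0\le u\le1}e^{tM_l(u)}\le ClZ(t).
$$

Markov's inequality at the maximizing $t$ gives the upper bound.

For the lower bound, let $dQ_t=e^{tM}dP/Z(t)$, and let $x/l$ be within $o(1)$ of $\Theta$. By (2.2),

$$
Q_{t_1}\{M>x\}\le e^{-t_1x}\frac{Z(2t_1)}{Z(t_1)}\to0,\qquad Q_{t_2}\{M\le x\}\le\frac{e^{t_2x}}{Z(t_2)}\to0.
$$

By continuity in $t$, there is $t\in[t_1,t_2]$ with $Q_t\{M>x\}=1/2$.

Call $Y$ *regular* if $M$ equals the supremum over tame warps and $N_v\le2\log l$ for all $v\in V$. Each interval $[v-2,v+2]$ lies in one of $O(l)$ fixed intervals of length $5$. So (2.1) and (3.1) show that $Y$ is regular with $Q_t$-probability $1-O(1/l)$.

Let $Y^1,Y^2$ be independent copies of $\mathbf Y$. Let $\mathcal E$ be the event that both are regular and $M(Y^1)>x\ge M(Y^2)$. For large $l$,

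$$
E\big[e^{tM(Y^1)+tM(Y^2)};\mathcal E\big]\ge Z(t)^2/9. \tag{3.6}
$$

On $\mathcal E$, choose tame warps $\gamma_1,\gamma_2$ starting at $0$, with scores within $1$ of $M(Y^1),M(Y^2)$ and with $S(\gamma_1)>x$. Define

$$
h(s)=S(\gamma_1|_{[0,s)};Y^1)+S(\gamma_2|_{[s,l)};Y^2).
$$

This function is left-continuous, with finitely many jumps, each of size at most $2$. Since $h(0)\le x<h(l)$, there is $s\in(0,l)$ with $x<h(s)\le x+3$.

Let $v_i$ be the smallest point of $V$ with $v_i\ge\gamma_i(s)$. Form $\hat Y^1$ by following $Y^1$ up to $v_1$ and then continuing with the part of $Y^2$ from $v_2$ onward. Form $\hat Y^2$ from the two remaining pieces.

On $\hat Y^1$, use $\gamma_1$ on $[0,s)$. On $[s,l)$, use $\gamma_2-v_2+v_1$ with its start moved to $\gamma_1(s)$. By regularity and (3.3), the resulting score is at least $h(s)-C\log l$. The symmetric construction applies to $\hat Y^2$. Thus, for a constant $C_1$ independent of $x$,

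$$
M(\hat Y^1)>x-C_1\log l,\qquad M(\hat Y^2)\ge M(Y^1)+M(Y^2)-x-C_1\log l.
$$

For each fixed pair $(v_1,v_2)$, the exchange preserves the law of $(Y^1,Y^2)$. Summing over these pairs in (3.6) gives

$$
Z(t)^2/9\le|V|^2\,l^{tC_1}e^{tx}Z(t)\,P\{M>x-C_1\log l\}.
$$

With $x=\theta l+C_1\log l$, we get $P\{M>\theta l\}\ge l^{-C}e^{-t\theta l}Z(t)\ge l^{-C}e^{-l\Lambda^*_{X,l}(\theta)}$. □

**4. Exponential and Gumbel limits.** Fix a typical $X$, and keep $\Theta$ as in Section 2. Let $y_1<y_2<\cdots$ be the positive points of $Y$. Put $y_0=0$ and $\eta_j=y_j-y_{j-1}$. Let $H_n$ be the best score of a warp with range in $(0,y_n]$. It is a function of $\eta_1,\ldots,\eta_n$.

Choose $\nu$ to be a fixed integer multiple of $l$ such that $P\{N[0,1+Ll]\ge\nu\}\le e^{-A'l}$. For fixed $k\ge2$, put $p_k(x)=P\{H_{k\nu}>x\}$. Then

$$
\log p_k(\theta l)=-l\Lambda^*(\theta)+o(l),\qquad\text{uniformly for }\theta\in\Theta. \tag{4.1}
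$$

Indeed, a tame match starting at $1$ has range in $(0,y_\nu]$ unless $N[0,1+Ll]\ge\nu$. In the other direction, a match in $(0,y_{k\nu}]$ starts before $l^2$, except on an event of superexponentially small probability. Both bounds now follow from Lemma 4 and (2.3).

The next estimate is proved in Section 5.

PROPOSITION 1. *Fix $k\ge2$ and a compact interval $\Theta_0$ in the interior of $\Theta$. There are $C,\varepsilon>0$ such that, for all large $l$, $x/l\in\Theta_0$ and $0\le z\le\varepsilon l$,*

$$
p_k(x+z)\,p_k(x-z)\ge p_k(x)^2\exp\{-Cz^2/l-e^{-\varepsilon l}\}. \tag{4.2}
$$

PROOF OF THEOREM 2. Take $z=hl$ in (4.2). By (4.1) and convexity,

$$
0\le\Lambda^*(\theta+h)+\Lambda^*(\theta-h)-2\Lambda^*(\theta)\le Ch^2.
$$

Hence $\Lambda^*$ has a locally Lipschitz derivative.

Now let $x=\theta_ll$, where $\theta_l\to\theta$ and $\theta$ is interior to $\Theta_0$. Fix $z>0$, and put $d_i=\log[p_k(x+iz)/p_k(x+(i+1)z)]$. For small $h>0$ and $j=\lfloor hl/z\rfloor$, (4.2) gives $d_i-d_{i-1}\le C/l$ for $|i|\le j$. Here $C$ may depend on $z$ but not on $h$. Therefore

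$$
\frac1j\sum_{i=0}^{j-1}d_i-Ch\le d_0\le\frac1j\sum_{i=-j}^{-1}d_i+Ch.
$$

The sums telescope. By (4.1), the two averages converge to $z$ times the right and left difference quotients of $\Lambda^*$ at $\theta$. Letting $h\downarrow0$ gives

$$
p_k(x)/p_k(x+z)\to e^{t_0z}. \tag{4.3}
$$

The case $z<0$ follows by starting from $x+z$.

We next relate $p_k=p_k(x)$ to $W=W_l(\theta_l)$. Divide $(\eta_j)$ into consecutive blocks of $k\nu$ terms. Let $\tau$ be the index of the first block that contains a match. It is geometric with parameter $p_k\to0$. Put

$$
T'=y_{k\nu(\tau-1)},\qquad T''=y_{k\nu\tau},\qquad r_k=\lambda p_k/(k\nu).
$$

Then $W\le T''$, and $r_kET''=1$ by Wald's identity. Both $r_kT'$ and $r_kT''$ converge in law to $\operatorname{Exp}(1)$.

With probability tending to one, no match starts at $0$ and $T'\le e^{(A'-1)l}$. By (2.3) and the choice of $\nu$, with probability tending to one every match starting in $(0,e^{(A'-1)l}]$ lies in some $(y_j,y_{j+\nu}]$. If these events occur and $W<T'$, a match must cross one of the first $\tau-1$ block ends. It then lies in the window of $2\nu$ intervals centered at that end.

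Each such window contains a match with probability $p_2$. For large $l$, independence of disjoint windows gives $p_k\ge1-(1-p_2)^{\lfloor k/2\rfloor}\ge kp_2/4$. Separating the case $\tau>\sqrt k/p_k$, we find

$$
\limsup_{l\to\infty}P\{W<T'\}\le e^{-\sqrt k}+4/\sqrt k.
$$

So the law of $r_kW$ approaches $\operatorname{Exp}(1)$ as $l\to\infty$ and then $k\to\infty$. Since $r_kEW\le1$, Fatou's lemma gives

$$
\lim_{k\to\infty}\limsup_{l\to\infty}|r_kEW-1|=0.
$$

This proves the exponential law. Applied at $x$ and $x+z$, together with (4.3), it also proves the second limit in (1.3).

For (b), Theorem 1 and monotonicity give $b_l/l\to\theta$. For each $\delta>0$,

$$
EW_l((b_l-\delta)/l)<T_l\le EW_l((b_l+\delta)/l).
$$

By (1.3), $EW_l(b_l/l)/T_l\to1$. The event in (1.4) is $\{W_l((b_l+z)/l)\ge T_l\}$, so (1.4) follows from (1.3). □

**5. A convexity estimate for large deviations.** This section proves Proposition 1. Write $n=k\nu$, $H=H_n$ and $p=p_k$. Constants may depend on $k$, and all estimates are uniform for $x/l\in\Theta_0$. A warp in $(0,y_n]$ with score above $x$ satisfies

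$$
\Pi(\gamma)\le n-x\le Cl. \tag{5.1}
$$

We first show that a high score forces an excess of tight clusters in the data. For an integer $m$, put $\zeta_i=\eta_{i+1}+\cdots+\eta_{i+m}$ for $0\le i\le n-m$.

LEMMA 5. *There are $m$, constants $\alpha,\varepsilon>0$, and a smooth function $D$ on $(0,\infty)$, constant near $0$ and near $\infty$, with $ED(\zeta_0)=0$, such that $\mathcal A=\sum_iD(\zeta_i)$ satisfies*

$$
P\{H>x,\ \mathcal A<\alpha l\}\le e^{-\varepsilon l}p(x)\qquad\text{for large }l.
$$

PROOF. By condition 2 and the ergodic theorem, there are $a,a_1,a_2>0$ with the following property. For large $l$, the interval $[0,l)$ contains at least $2a_1l$ disjoint intervals of length $a_2$ on which $g\ge a$.

Consider a warp in $(0,y_n]$ with score above $x$. By (5.1), at least $a_1l$ of these intervals carry a penalty of at most $C/a_1$. By Jensen's inequality and $c(0+)=\infty$, their images have lengths bounded below by a positive constant. Divide the data axis into cells $[i\delta,(i+1)\delta)$. For a small fixed $\delta$, the images contain at least $n+l$ cells. At least $l$ of these contain no point of $Y$. The choice of $\delta$ does not involve $m$.

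Put

$$
\beta=\frac{e(\lambda\delta)^m}{m!},\qquad\pi=\frac{(\lambda\delta)^{m+1}}{(m+1)!},\qquad j=\lceil2\beta n\rceil.
$$

Let $\mathcal E$ be the event that $H>x$ and at most $j$ of the $\zeta_i$ are $\le\delta$. For $Y\in\mathcal E$, choose $j$ of the empty cells just found, and put $m+1$ independent uniform points in each. There are at least $\binom lj$ choices. For each fixed set of cells, filling them multiplies the Poisson measure by $\pi^j$.

With $n'=n+(m+1)j$, the new configuration has $H_{n'}>x+a(m+1)j$. Before its $n'$th point, it has at most $2j$ cells containing exactly $m+1$ points. So it arises from at most $\binom{2j}{j}\le4^j$ sets of cells. Summing over the sets of cells gives

$$
\binom lj\pi^jP(\mathcal E)\le4^jP\{H_{n'}>x+a(m+1)j\}.
$$

Since $m\beta\to0$, for large $m$ we have $n'\le2n$, and the new threshold lies in $l\Theta$. The slopes of $\Lambda^*$ on $\Theta$ are at least $t_1$. Hence (4.1), applied with $k$ and $2k$, gives

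$$
P(\mathcal E)\le\Big(\frac{4j}{l\pi}\,e^{-t_1a(m+1)}\Big)^je^{o(l)}p(x).
$$

For large $l$, $4j/(l\pi)\le Cm$, with $C$ independent of $m$. Fixing $m$ large therefore makes $P(\mathcal E)\le e^{-\varepsilon l}p(x)$.

Choose a smooth $\chi$ with $\mathbf 1_{(0,\delta]}\le\chi\le\mathbf 1_{(0,(1+1/m)\delta]}$, and put $D=\chi-E\chi(\zeta_0)$. Since $\zeta_0$ has a gamma law, $E\chi(\zeta_0)\le\beta$. On $\{H>x\}\setminus\mathcal E$ we thus have $\mathcal A\ge j-\beta n\ge\beta n$. Take $\alpha=\beta n/l$. □

We now construct a flow whose divergence is $-\mathcal A$. Let

$$
q(\zeta)=-\zeta^{-m}e^{\lambda\zeta}\int_0^\zeta w^{m-1}e^{-\lambda w}D(w)\,dw.
$$

The integral over $(0,\infty)$ vanishes, so $|q(\zeta)|\le C/(1+\zeta)$. Moreover,

$$
\zeta q'(\zeta)+(m-\lambda\zeta)q(\zeta)=-D(\zeta),
$$

so $\zeta q'(\zeta)$ is bounded. Define a flow $\Phi_r$ on $\eta=(\eta_1,\ldots,\eta_n)$ by

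$$
\frac d{dr}\log\eta_j=\sum_{i:\,i<j\le i+m}q(\zeta_i).
$$

The first two derivatives of each $\log\eta_j$ along the flow are bounded by $C$. In particular, the flow exists for all $r$.

In the coordinates $\log\eta_j$, the law of $\eta$ has density $\prod_j\lambda\eta_je^{-\lambda\eta_j}$. The divergence of the vector field with respect to this law is

$$
\sum_i\sum_{j=i+1}^{i+m}\big[\eta_jq'(\zeta_i)+(1-\lambda\eta_j)q(\zeta_i)\big]=-\mathcal A.
$$

Thus, for nonnegative $U$, the change of variables formula gives

$$
EU(\eta)=E[U(\Phi_r\eta)J_r(\eta)],\qquad J_r(\eta)=\exp\Big\{-\int_0^r\mathcal A(\Phi_w\eta)\,dw\Big\}. \tag{5.2}
$$

Since $D$ and $\zeta D'(\zeta)$ are bounded, the first two derivatives of $\log J_r$ are bounded by $Cl$.

Warps can be carried along the flow. Let $\psi_r$ be the piecewise linear map sending each $y_j(\eta)$ to $y_j(\Phi_r\eta)$. For a warp $\gamma$ in $(0,y_n]$, let $S_r$ be the score of $\psi_r\circ\gamma$ against $\Phi_r\eta$. Each spike keeps its position in the template, so only the penalty depends on $r$. This is why no regularity of $f$ is needed. If $S_0>x$, then condition 4, (3.2) and (5.1) give

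$$
|\dot S_r|+|\ddot S_r|\le Cl\quad(|r|\le1),\qquad H(\Phi_r\eta)\ge S_r. \tag{5.3}
$$

Given $\kappa>0$, let $\mathcal G$ be the event that some warp in $(0,y_n]$ has both $S_0>x$ and $\dot S_0>\kappa l$.

LEMMA 6. *For some $\kappa,\varepsilon>0$ and all large $l$, $P(\mathcal G)\ge(1-e^{-\varepsilon l})p(x)$.*

PROOF. Let $\mathcal B=\{H>x,\ \mathcal A\ge\alpha l\}\setminus\mathcal G$. On $\mathcal B$, any warp with $S_0>x$ has $\dot S_0\le\kappa l$. By (5.2) and (5.3), with $C$ independent of $\kappa\le1$,

$$
H(\Phi_{-\kappa}\eta)>x-C\kappa^2l,\qquad J_{-\kappa}(\eta)\ge e^{\alpha\kappa l-C\kappa^2l}.
$$

For small $\kappa$, it follows from (5.2) and (4.1) that

$$
e^{\alpha\kappa l-C\kappa^2l}P(\mathcal B)\le p(x-C\kappa^2l)\le e^{t_2C\kappa^2l+o(l)}p(x).
$$

If $\kappa$ is small enough, $P(\mathcal B)/p(x)$ is exponentially small. Combine this with Lemma 5. □

PROOF OF PROPOSITION 1. We first prove the inequality on each orbit of the flow. Put

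$$
w_\eta(r)=\sqrt{l/2\pi}\,e^{-lr^2/2}J_r(\eta),\qquad m_\eta(x')=\int_{\mathbb R}w_\eta(r)\mathbf 1\{H(\Phi_r\eta)>x'\}\,dr.
$$

By (5.2), $Em_\eta(x')=p(x')$. On $[-1,1]$, the first two derivatives of $\log w_\eta$ are bounded by $Cl$.

Fix $r_0\in(0,1/3)$ so small that, by (5.3), every warp witnessing $\mathcal G$ has $\dot S_r\ge\kappa l/2$ for $|r|\le3r_0$. Let $0\le z\le\kappa r_0l/2$.

Suppose $r_*\in[-r_0,r_0]$ and $\Phi_{r_*}\eta\in\mathcal G$. Take a warp witnessing this, and let $S_r$ denote its score at $\Phi_{r_*+r}\eta$. There are $r_\pm\in[-r_0,r_0]$ with $S_{r_\pm}=S_0\pm z$. The lower bound on $\dot S$ and Taylor's formula give

$$
|r_\pm|\le Cz/l,\qquad|r_++r_-|\le Cz^2/l^2. \tag{5.4}
$$

For $r\in[r_*,r_0]$, monotonicity of $S$ gives

$$
H(\Phi_{r+r_\pm}\eta)\ge S_{r-r_*+r_\pm}\ge S_{r_\pm}>x\pm z.
$$

By (5.4) and the bounds on $\log w_\eta$,

$$
w_\eta(r+r_+)\,w_\eta(r+r_-)\ge e^{-Cz^2/l}w_\eta(r)^2.
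$$

The Cauchy–Schwarz inequality now yields

$$
\sqrt{m_\eta(x+z)m_\eta(x-z)}\ge\int_{r_*}^{r_0}\sqrt{w_\eta(r+r_+)w_\eta(r+r_-)}\,dr\ge e^{-Cz^2/l}\int_{r_*}^{r_0}w_\eta(r)\,dr.
$$

Let $r_*$ approach the infimum of its possible values. We obtain

$$
\sqrt{m_\eta(x+z)m_\eta(x-z)}\ge e^{-Cz^2/l}\int_{-r_0}^{r_0}w_\eta(r)\mathbf 1_{\mathcal G}(\Phi_r\eta)\,dr.
$$

This holds trivially when no such $r_*$ exists. Take expectations, using Cauchy–Schwarz on the left and (5.2) on the right. The result is

$$
\sqrt{p(x+z)p(x-z)}\ge e^{-Cz^2/l}\,(1-2e^{-lr_0^2/2})\,P(\mathcal G).
$$

Lemma 6 completes the proof. □

**6. Asymptotic normality.**

PROOF OF THEOREM 3. Define $\Delta_B$ as in the proof of Lemma 3, with $F$ in place of $\tilde F$. For each $k$, the functions $\Delta_B$, $B\in\mathcal D_k$, are i.i.d. The variables $e_I$ have exponential tails, uniformly in $I$. By (3.4), both bounds in (3.5) therefore hold for $F$ and $\Delta$ in $L^6(\mathbb P)$, with the supremum over $t\in[t_1,t_2]$ inside the norm. Taking expectations and using Lemma 3 gives

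$$
\Lambda=\sum_{k\ge0}2^{-k}\,\mathbb E\Delta_{[0,2^k)},\qquad\mathbb EF_{[0,l)}=l\Lambda+O(\log^2l).
$$

Convexity, and Lemma 1 on a larger interval of $t$, give $|\Delta_B'(t)|\le C2^k$ for $B\in\mathcal D_k$.

Put $h_k=\sum_{B\in\mathcal D_k}(\Delta_B-\mathbb E\Delta_B)$. This sum has at most $l2^{-k}$ terms. By the Marcinkiewicz–Zygmund inequality, for $j=4,6$,

$$
\mathbb E|h_k(t)|^j\le C(l2^{-k})^{j/2}(k+1)^j,\qquad\mathbb E\,h_k'(t)^2\le Cl2^k. \tag{6.1}
$$

On $[t_1,t_2]$, every $C^1$ function satisfies $\sup h^4\le C\int h^4+4(\int h^6)^{1/2}(\int h'^2)^{1/2}$. Hence

$$
\mathbb E\sup_th_k(t)^4\le Cl^2(k+1)^42^{-k}. \tag{6.2}
$$

Let $\xi_l=\sqrt l\,(\Lambda_{X,l}-\Lambda)$. By (6.2), the $L^4$ norm of $\sup_t|\xi_l-l^{-1/2}\sum_{k\le K}h_k|$ tends to zero as $l\to\infty$ and then $K\to\infty$. For fixed $K$, the sum $\sum_{k\le K}h_k$ consists of i.i.d. centered terms, one for each block of length $2^K$, and a remainder bounded in $L^4$. It follows that $\operatorname{Var}\xi_l(t_0)$ converges to some $\sigma^2$, and that $\xi_l(t_0)\xrightarrow{D}N(0,\sigma^2)$. The derivative bound in (6.1) also shows that $\xi_l(t_l)-\xi_l(t_0)\to0$ in probability for any random $t_l\to t_0$.

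Every maximizer of $\theta t-\Lambda(t)$ is a subgradient of $\Lambda^*$ at $\theta$. By Theorem 2, $t_0$ is the only one. Thus the maximizers $t_l$ of $\theta t-\Lambda_{X,l}(t)$ converge to $t_0$ w.p.1. Since

$$
-\xi_l(t_0)\le\sqrt l\,[\Lambda^*_{X,l}(\theta)-\Lambda^*(\theta)]\le-\xi_l(t_l),
$$

(1.5) follows from (1.2).

It remains to prove $\sigma^2>0$ under the additional conditions on $f$. We show that adding points to the template has a positive average effect. Put $t=t_0$ and $Q=Q_t$. The empty template has exponentially small probability and may be ignored.

Choose $d_0$ with $\omega=f(0)-f(d_0)>0$. Call $[i,i+1)\subset[0,l)$ *deep* if its distance from $X$ is at least $d_0+1$. For some nonrandom $\alpha>0$, w.p.1 there are eventually at least $4\alpha l$ deep intervals.

Cut $[0,l)$ into blocks $B_i$ of a fixed integer length $b$, ignoring the remainder. For a tame warp $\gamma$ starting at $0$, let $\bar\gamma$ be its linear interpolation between the block ends. Define

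$$
\Gamma_i=\sum_{y\in Y\cap\gamma(B_i)}\big[f(0)-g(\gamma^{-1}(y))\big]+\int_{B_i}\big[c(\gamma')-c(\bar\gamma')\big].
$$

Both terms are nonnegative. We claim that there are $b$ and $\alpha_1>0$ such that, for almost every $X$,

$$
Q\Big\{\sum_i\Gamma_i\ge\alpha_1l\text{ for every tame warp starting at }0\Big\}\to1. \tag{6.3}
$$

By Jensen's inequality and tameness, there is $K$, independent of $b$, such that the blocks with $\bar\gamma'\notin[1/K,K]$ have total length at most $\alpha l$. By strict convexity, there is $\omega_b\in(0,\omega)$ such that, on any other block, $\Gamma_i<\omega_b$ implies $\int_{B_i}|\gamma'-\bar\gamma'|\le1/K$. Call a block *clean* if $\bar\gamma'\in[1/K,K]$ on it and $\Gamma_i<\omega_b$.

On the image of a clean block, $|\gamma^{-1}-\bar\gamma^{-1}|\le1$. If $J$ is a deep interval in such a block, then $\bar\gamma(J)$ has length at least $1/K$. It contains no point of $Y$, since a point there would contribute at least $\omega$ to $\Gamma_i$.

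Put $\alpha_1=\alpha\omega_b/b$, and suppose $\sum_i\Gamma_i<\alpha_1l$. Then at least $\alpha l$ deep intervals lie in clean blocks. Round the values $\gamma(ib)$ down to multiples of $1/(4K)$. The rounded values and the list of clean blocks determine a set $\Omega$ with $|\Omega|\ge\alpha l/(2K)$ and $N(\Omega)=0$.

The rounded values form a nondecreasing sequence of at most $l/b$ terms, chosen from $4KLl+1$ values. So there are at most $e^{\varepsilon_bl}$ possible sets $\Omega$, where $\varepsilon_b\to0$ as $b\to\infty$. For each fixed $\Omega$, the argument leading to (3.1) gives

$$
Q\{N(\Omega)=0\}\le\frac{e^{-\lambda|\Omega|}}{Ee^{-tN(\Omega)}}=\exp\{-\lambda e^{-t}|\Omega|\}.
$$

Taking $b$ large proves (6.3).

Now divide $B_i$ into equal cells of length $\delta$, and add to $X$ one independent uniform point in each cell. Let $M^{(i)}$ and $F^{(i)}$ be the resulting values of $M=M_l(0)$ and $F=F_{[0,l)}(t)$. The profile does not decrease anywhere, and it becomes at least $f(\delta)$ on $B_i$. Replacing $\gamma$ by $\bar\gamma$ on $B_i$ shows that

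$$
M^{(i)}\ge S(\gamma)+\Gamma_i-[f(0)-f(\delta)]N(\gamma(B_i)).
$$

Sum over $i$ and let $S(\gamma)$ approach $M$. By (2.1) and (6.3), with $Q$-probability tending to one,

$$
\sum_i(M^{(i)}-M)\ge\alpha_1l-[f(0)-f(\delta)]N[0,Ll].
$$

The left side is always nonnegative, and $E_QN[0,Ll]\le Cl$ by (3.1). Jensen's inequality gives $F^{(i)}-F\ge tE_Q(M^{(i)}-M)$. Fixing $\delta$ small, we conclude that $\sum_i\mathbb E(F^{(i)}-F)\ge\alpha_2l$ for some $\alpha_2>0$ and all large $l$.

The law of the augmented template has density $\mathcal R_i=\prod_J\#(X\cap J)/(\rho\delta)$ with respect to the law of $\mathbf X$, where $J$ runs over the cells of $B_i$. The $\mathcal R_i$ are i.i.d., with mean one and finite variance. Therefore

$$
\alpha_2l\le\operatorname{Cov}\Big(F,\sum_i\mathcal R_i\Big)\le C\sqrt{l\operatorname{Var}F},
$$

which gives $\sigma^2>0$. □

**7. Waiting times for edit distances.**

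PROOF OF THEOREM 4. Assume $|f|\le1$. Aligning the template with $v\ge l$ letters yields a score of at most $l-c(v-l)$, while the empty word yields $-cl$. So only $v\le\nu:=\lceil2+1/c\rceil l$ matters, and $|M_l(u)|\le(1+c)l$. No truncation is needed.

For adjacent template segments $I,J$ of total length $l$, let $G_v$ be the best score of $I$ against $Y_1\cdots Y_v$. Then

$$
M_I(0)=\max_{v\le\nu}G_v,\qquad M_{I\cup J}(0)=\max_{v\le\nu}\{G_v+M_J(v)\}.
$$

Since $G_v$ and $M_J(v)$ are independent, Lemma 2 holds with error $\log(\nu+1)$. The dyadic argument (3.5) then proves that $\Lambda_{X,l}$ converges to a nonrandom limit. Condition (2.2) can be met when $\Theta$ is a compact subinterval of $(\phi,\lim_t\Lambda(t)/t)$.

The upper bound in Lemma 4 is now Chernoff's bound. For the lower bound, choose $t$ as before, and take optimal alignments for $Y^1,Y^2$ with $M(Y^1)>x\ge M(Y^2)$. Read both from left to right. Read a step that uses only a data letter by itself, and read the two steps that use $X_i$ together. At every stage, both alignments have used the same template prefix.

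Let $h$ be the score already read from the first alignment plus the score not yet read from the second. It goes from $M(Y^2)$ to $M(Y^1)$ in steps of size at most $2(1+c)$. Stop when it first exceeds $x$, and exchange the unread tails of the data. This gives

$$
M(\hat Y^1)>x,\qquad M(\hat Y^2)\ge M(Y^1)+M(Y^2)-x-2(1+c).
$$

There are at most $(\nu+1)^2$ pairs of cutting positions. The summation following (3.6) proves the lower bound in Lemma 4.

The events $\{M_l(j\nu)>\theta l\}$ are independent, so the proof of Theorem 1 applies. For the exponential law, let $H_n$ be the best score against a subword of $Y_1\cdots Y_n$. Every optimal alignment uses at most $\nu$ letters, so the block argument of Section 4 applies with $y_j=j$ and $r_k=p_k/(k\nu)$. That argument does not use Proposition 1.

Finally, if $(X_i)$ is i.i.d., the $\Delta_B$ at each dyadic level are i.i.d. and satisfy (6.1). Differentiability of $\Lambda^*$ at $\theta$ makes the maximizer $t_0$ unique, so the proof of (1.5) applies. A convex function is differentiable outside a countable set. □
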